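\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\vol}{\mathrm{Vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem \ref{T:main}}
\numberwithin{equation}{section}

\begin{document}
\title{The smallest Haken hyperbolic $3$--orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among all orientable hyperbolic $3$--orbifolds that contain an essential $2$--suborbifold other than a turnover, we identify the unique one of least volume. It is a quotient of a cone--manifold filling of the figure--eight knot complement, and its volume is $0.2433\ldots$.
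\end{abstract}
\maketitle

\section{Introduction}

The smallest member is now known for several natural classes of orientable hyperbolic $3$--manifolds and $3$--orbifolds. For manifolds this is due to Gabai, Meyerhoff and Milley \cite{GMM,Mil}, for orbifolds to Gehring, Marshall and Martin \cite{GM,MM}, and for orbifolds with a nonrigid cusp to Adams \cite{Ad1}. Call an orbifold \emph{Haken} if it contains an essential $2$--suborbifold that is not a turnover. Atkinson and Rafalski showed that the smallest Haken Coxeter polyhedron is the Lambert cube, whose polyhedral orbifold has volume $0.6488\ldots$ \cite{AR}. Beyond polyhedra, the main tool has been the theorem of Agol, Storm and Thurston \cite{AST}, which was applied to orbifolds by Atkinson, Mallepalle, Melby, Rafalski and Vaccaro \cite{AMMRV} and by Futer and Shalen \cite{FS}. It gives the lower bound $0.3053\ldots$ when the complement of the suborbifold has nonempty guts. It gives nothing when that complement consists of $I$--bundles or books of $I$--bundles. This paper treats those cases, and so solves the problem for all orientable orbifolds.

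\begin{theorem}\label{T:main}
Every orientable Haken hyperbolic $3$--orbifold has volume at least $\vol(\MH)=0.2433\ldots$, and $\MH$ is the only one of this volume.
\end{theorem}

To construct $\MH$, fill the figure--eight knot complement along its longitude with cone angle $4\pi/3$, and divide by the group $\ZZ_2\times\ZZ_2$ of orientation preserving symmetries. A generic fiber of the knot complement descends to an essential sphere with cone points of orders $2,2,2,3$.

Futer and Shalen proved that the underlying space of a closed orbifold of very low volume is of one of three types \cite[Theorems 1.1 and 1.2]{FS}. Theorem \ref{T:main} removes two of them.

\begin{corollary}\label{C:small}
Let $\MO$ be a closed orientable hyperbolic $3$--orbifold. Suppose that $\vol(\MO)<0.1491$, or that the singular set is a link and $\vol(\MO)<0.1658$. Then $\MO$ has no essential $2$--suborbifold, and its underlying space is Seifert fibered over $S^2$ with at most three singular fibers.
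\end{corollary}

The idea of the proof is that the bindings of a book of $I$--bundles and the singular orbits of a fibration are both closed curves from which at least three sheets emanate. Drilling such curves multiplies volume by a bounded factor, and the drilled orbifolds can be estimated or recognized. Section \ref{s:background} collects the background, including the one computer--assisted result that we quote. Section \ref{s:drill} contains the drilling estimates, and Section \ref{s:books} applies them to books of $I$--bundles. Section \ref{s:proof} treats fibered orbifolds and proves Theorem \ref{T:main} and Corollary \ref{C:small}.

\section{Background and Definitions}\label{s:background}

We refer to \cite{BMP,FS} for orbifolds. Hyperbolic orbifolds are complete and of finite volume, and they are orientable unless they have mirrors. An \emph{essential} $2$--suborbifold of one is embedded, orientable, $\pi_1$--injective and of negative Euler characteristic. A \emph{turnover} is a sphere with three cone points. The regular ideal tetrahedron and octahedron have volumes $v_3=1.01494\ldots$ and $v_8=3.66386\ldots$.

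For a compact $3$--manifold $X$ with empty or toral boundary, let $V(X)=v_3\|X\|$, where $\|X\|$ is the simplicial volume. This is the total volume of the hyperbolic pieces of $X$, and it does not increase under Dehn filling \cite[Chapter 6]{Th}. We extend $V$ to orbifolds by multiplicativity under finite covers.

\begin{theorem}[{\cite[Theorem 9.1]{AST}, \cite{Miy}}]\label{T:AST}
Let $X$ be compact, orientable and irreducible, with boundary empty or a union of incompressible tori. Let $F\subset X$ be a two--sided $\pi_1$--injective surface with no sphere or disk components. Cut $X$ along $F$ and double along the copies of $F$ to obtain $Y$. Then
$$V(X)\ \geq\ \tfrac12V(Y)\ \geq\ \tfrac12v_8\,|\chi(F')|,$$
where $F'$ is the part of the doubling locus in the hyperbolic pieces of $Y$.
\end{theorem}

The halves of the hyperbolic pieces of $Y$ are the \emph{guts}. The cited theorem assumes that $X$ is hyperbolic. The version above follows by putting $F$ in minimal position with respect to the JSJ tori, since Seifert pieces of $X$ contribute only graph manifolds to $Y$.

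Let $Q$ be a compact $3$--orbifold whose boundary is entirely mirrored. If $F\subset Q$ is a two--sided suborbifold, let $Q|F$ be the result of cutting along $F$ and making the new boundary a mirror. Suppose that $Q|F$ is aspherical. Its mirrors then lift to planes, by Smith theory, so $F$ is $\pi_1$--injective on both sides and $Q$ is aspherical. Theorem \ref{T:AST}, applied in a manifold cover, gives
\begin{equation}\label{E:cut}
V(Q)\geq V(Q|F).
\end{equation}
For a sequence of cuts it is therefore enough to check that the final pieces are aspherical. Ours will be manifolds with mirrored faces meeting at right angles. By Davis \cite{Dav}, such a piece is aspherical if its underlying manifold has contractible universal cover, the faces of that cover and their nonempty intersections are contractible, and pairwise adjacent faces have a common point.

We use the following list of small cusped manifolds.

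\begin{theorem}[\cite{GMM,Mil,Ag3}]\label{T:census}
An orientable cusped hyperbolic $3$--manifold of volume less than $v_8$ has one cusp. If its volume is less than $2.78$, it is one of {\rm m003, m004, m006, m007, m009, m010}. Only the first two, of volume $2v_3$, have volume less than $2.5$.
\end{theorem}

These six manifolds are Dehn fillings of one cusp of the Whitehead link complement (see \cite{MP}). Each has first Betti number $1$ and contains a nonseparating once--punctured torus with essential boundary. The torsion subgroups of their first homology have orders $5,1,5,3,2,6$.

Next we recall the Cannon--Thurston map of a hyperbolic surface bundle \cite{CT,Bow}; see also \cite{Gue}. It is a continuous equivariant surjection $j\colon S^1\to\partial\HH^3$ from the circle at infinity of the fiber. If the fiber is closed, the nontrivial point preimages of $j$ are the sets of endpoints of single stable or unstable leaves, singular or not. If the fiber is punctured, the same holds, except that a lifted puncture and the endpoints of all leaves issuing from it form one point preimage.

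Finally, we compute the candidates. For $t\in\{3,4\}$ there is one $GL_2(\ZZ)$--conjugacy class of trace $t$ in $SL_2(\ZZ)$. Take its punctured torus bundle, fill the boundary of the fiber with cone angle $4\pi/m$, where $m\geq3$, and divide by the elliptic involution. The result is an orbifold $\MF_{t,m}$ with fiber $S^2(2,2,2,m)$. The orbifold $\MF_{3,3}$ doubly covers $\MH$.

\begin{lemma}\label{L:candidates}
We have $\vol(\MF_{3,3})=0.48661\ldots$ and $\vol(\MF_{4,3})=0.661\ldots$, and $\vol(\MF_{3,m})$ is strictly increasing in $m$.
\end{lemma}

\begin{proof}
For the figure--eight knot, the gluing equation is $z(1-z)w(1-w)=1$, and the longitude has holonomy $z^2(1-z)^2$ \cite[Chapter 4]{Th}. For cone angle $\alpha\in[0,2\pi)$, a positively oriented solution is given by $z(1-z)=e^{i\alpha/2}$ and $w=1-\bar z$. Its volume decreases with $\alpha$, by Schl\"afli's formula. At $\alpha=4\pi/3$ we have $z\approx-0.473561+0.444772i$, and each tetrahedron has volume $0.48661\ldots$.

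For $t=4$, the layered triangulation (see \cite{GF}) has three tetrahedra. In terms of their shapes at the flipped diagonals, the gluing equations are
$$w(u-1)(v-1)=-uv,\qquad uv(w-1)^2=w^2,$$
and the boundary of the fiber has holonomy $(u-1)^2/(v-1)^2$. Putting $u=1+se^{i\pi/3}$ and $v=1+se^{-i\pi/3}$ leads to $4s^3+4s^2+4s+1=0$. The root $s\approx-0.3403+0.8166i$ gives the positively oriented solution
$$u\approx0.1227+0.1136i,\quad v\approx1.5370+0.7030i,\quad w\approx0.3345+0.1361i,$$
of cone angle $4\pi/3$ and volume $1.323\ldots$.
\end{proof}

\section{On volumes of drilled manifolds}\label{s:drill}

Throughout this section $M=\HH^3/\Pi$ is a closed hyperbolic manifold. We give two drilling estimates. The first is topological. Like Agol's work on laminations \cite{Ag1}, it examines how a simplex can meet a tree--like family of surfaces. The second is geometric, and it is sharper when it applies.

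Let $K\subset M$ be a link whose preimage $\widetilde K\subset\HH^3$ consists of lines, called \emph{cores}. A \emph{star} is a union of at least three properly embedded half--planes, its \emph{prongs}, that meet only along a common boundary core. A \emph{tripod} is a union of three prongs of a star. Fix a $\Pi$--orbit $X\subset\HH^3-\widetilde K$. We call $K$ \emph{pronged} if the following hold.
\begin{enumerate}
\item The group $\pi_1(\HH^3-\widetilde K)$ is freely generated by meridians, one for each core.
\item There is a random assignment of a star to each core, with $\Pi$--invariant law, such that the stars are disjoint from each other and from $X$.
\item For every choice of a tripod in each star, any two points of $X$ are joined by a \emph{taut} homotopy class of paths in $\HH^3-\widetilde K$. This means that for each finite set of tripods, some representative crosses each of them at most once. For a given pair of points, only finitely many classes arise as the stars and tripods vary.
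\end{enumerate}
A sublink of a pronged link is pronged.

\begin{proposition}\label{P:transfer}
If $K$ is pronged and $M-K$ is hyperbolic, then
$$\vol(M-K)\leq\frac{v_8}{v_3}\,\vol(M)<3.61\,\vol(M).$$
If every star has at least four prongs, then
$$\vol(M-K)\leq\frac{v_3+v_8}{2v_3}\,\vol(M)<2.31\,\vol(M).$$
\end{proposition}

\begin{proof}
Fix the stars and a tripod in each. A tripod cuts $\HH^3$ into three \emph{sectors}, and its core \emph{separates} a triple of points if they lie in different sectors. Given two tripods, two sectors of the first lie in a single sector of the second. Hence a triple is separated by at most one core.

The dual graph of finitely many tripods is a tree of triangles, with one triangle for each core. It has the same fundamental group as the complement of these cores, and taut classes map to geodesics in it. By (1), a loop that is trivial in every such graph is trivial. Thus taut classes are unique. Moreover, the taut loop through three points is trivial if no core separates them, and is a meridian of $x$ if $x$ separates them.

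Let $\Pi^\circ=\pi_1(M-K)$ and $N=\ker(\Pi^\circ\to\Pi)$. Let $Y$ consist of the lifts of $X$ to the universal cover of $M-K$, together with the cusps of that cover. Write $C_*(\cdot)$ for real alternating chains on a set. We define a chain map $\Phi$ from $C_*(X)$ to the coinvariants $C_*(Y)_N$ in degrees at most $3$, using the same letters for points and their lifts.

An edge $(a,b)$ goes to the pair of endpoints of a lift of its taut class. A triple $(a,b,c)$ that is not separated lifts to a triple. If $x$ separates it, the taut loop lifts to a sequence $\ldots,a,b,c,\mu a,\ldots$, where $\mu\in N$ fixes a cusp $x$. In this case put
$$\Phi(a,b,c)=(x,a,b)+(x,b,c)+(x,c,\mu a).$$

Now consider four points. If a core $x$ separates three of them, then two points, say $a$ and $b$, are alone in their sectors, while $c$ and $d$ share the third. Any other such core $y$ must lie in that third sector, and then $c$ and $d$ are alone in their sectors at $y$. So the number $n$ of such cores is at most $2$, and exactly $2n$ faces are separated. The taut loop through $a,c,b,d$ is trivial: if $x$ exists, its four sides pass through one vertex of the triangle dual to $x$. Lift this loop, together with the adjacent cusps $x$ and $y$ when they exist. Put
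$$\alpha=(a,x)+(x,b),\qquad\beta=(c,y)+(y,d),$$
replacing these by $(a,b)$ or $(c,d)$ when the core is absent, and let $\Phi(a,b,c,d)$ be the join $\alpha*\beta$. In $\Phi(a,b,d)-\Phi(a,b,c)$ the two triangles on the side $ab$ cancel, leaving $\alpha*d-\alpha*c$. The other two faces behave in the same way. Hence $\partial\Phi=\Phi\partial$.

Map $Y$ equivariantly to the sphere at infinity of $M-K$, sending cusps to their parabolic points. Then $\alpha*\beta$ has a signed volume, of absolute value at most $v_3$ if $n=0$ and at most $2v_3$ if $n=1$. If $n=2$, it consists of four tetrahedra around the edge $xy$. If they all have the same orientation, their angles at $xy$ sum to $2\pi$, and their total volume is at most $v_8$ by concavity of the volume in the angles. Otherwise the bound is $3v_3<v_8$. In all cases
\begin{equation}\label{E:simplex}
|\vol(\alpha*\beta)|\leq v_3+\tfrac n2(v_8-v_3).
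\end{equation}

Choose the tripods randomly, with invariant law, and replace $\Phi$ by its expectation. By (3) this is a finite sum on each simplex, and it is $\Pi$--equivariant. Let $z\in C_3(X)_\Pi$ be a fundamental cycle of $M$, with norm close to $\|M\|$. Since $\Pi^\circ$ acts freely on the simplices of positive dimension in $Y$, the third homology of $C_*(Y)_{\Pi^\circ}$ is that of the exterior of $K$ relative to its boundary. So $\Phi(z)$ represents a multiple of the fundamental class.

To see that the multiple is $1$, project $Y$ to $X\cup\{\text{cores}\}$. The composition of $\Phi$ with this projection is equivariantly chain homotopic to the inclusion, since its source is free and its target is acyclic. Map $X\cup\{\text{cores}\}$ equivariantly to the sphere at infinity of $M$. The resulting volume cocycle takes the value $\vol(M)$ on $\Phi(z)$. It also takes this value on the fundamental class, because $M$ is a Dehn filling of $M-K$. The first inequality now follows from \eqref{E:simplex}.

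For the second, number the prongs of each star cyclically from a random starting point. Use the tripods $\{1,2,3\}$ everywhere, or $\{1,3,4\}$ everywhere, with equal probability. No triple is separated in both systems, so the expectation of $n$ is at most $1$.
\end{proof}

\begin{lemma}\label{L:flow}
If $M$ fibers over the circle, the singular orbits of the pseudo--Anosov suspension flow form a pronged link.
\end{lemma}

\begin{proof}
Write $\HH^3=E\times\RR$, where $E$ is the universal cover of the fiber with its singular flat metric. Condition (1) is clear. The stars are the singular stable leaves times $\RR$, and we take $X$ disjoint from them. Leaves are convex, and no leaf joins two singular points. So a flat geodesic between points off the singular leaves meets each singular leaf at most once. Push it off the finitely many singular points that it contains, by small detours crossing at most one prong of the chosen tripod. This gives (3).
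\end{proof}

The second estimate uses the cusp metric of Agol and Dunfield \cite[Section 10]{AST}. The use of the Yamabe invariant to make it additive is due to Viaggi \cite{Via}.

\begin{lemma}\label{L:tube}
Let $\gamma\subset M$ be a geodesic link of total length $L$ with an embedded tube of radius $R$. Then $M-\gamma$ is hyperbolic, and
$$\vol(M-\gamma)\leq\vol(M)+\tfrac{\pi}{2}L\left(1+e^{-2R}\coth2R\right).$$
\end{lemma}

\begin{proof}
For hyperbolicity see \cite{Ag2}. By Perelman's work, the hyperbolic volume of a closed manifold is at most $\int|\mathrm{Scal}/6|^{3/2}$ for every metric on it. Taking long Dehn fillings extends this to metrics whose ends are cusps of constant negative curvature; see \cite[Proposition 93.10]{KL} and \cite{Via}.

The tubes have volume $\pi L\sinh^2R$. Their boundary has area $A=\pi L\sinh2R$ and mean curvature $\kappa=\coth2R$. Replace them by cusps of curvature $-\kappa^2$ with the same flat boundary. Near the seam the metric is $dr^2+e^{2f}d\theta^2+e^{2g}dz^2$, with
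$$\mathrm{Scal}=-2\left((f+g)''+f'^2+f'g'+g'^2\right).$$
Since $(f+g)'$ is continuous, we can smooth $f$ and $g$ in an arbitrarily thin shell while keeping the scalar curvature bounded. The cusps contribute $\kappa^3\cdot A/2\kappa$ to the integral. Subtracting the volume of the tubes gives the formula.
\end{proof}

To apply Lemma \ref{L:tube} to singular orbits we must control $L$ and $R$. Both bounds come from partitions of the sphere at infinity, a device familiar from the work of Culler and Shalen \cite{CS}. Consider a hyperbolic surface bundle, and let $x$ be a singular point or a puncture of the universal cover of the fiber. The stable leaves issuing from $x$ cut $S^1$ into open arcs $I_{x,i}$. For $x\neq y$ there are indices $i,i'$ with
\begin{equation}\label{E:nested}
I_{x,i}\cup I_{y,i'}=S^1.
\end{equation}

\begin{lemma}\label{L:length}
Suppose that $M$ fibers and that all singularities have three prongs. Let $L$ be the sum of the lengths of the geodesics homotopic to the singular orbits. Then $\frac\pi2L\leq\vol(M)$.
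\end{lemma}

\begin{proof}
Fix $x$, and let its stabilizer have axis from $0$ to $\infty$. These two points are the images under $j$ of the stable and unstable leaves through $x$. The three closed sets $\Lambda_i=j(\overline{I_{x,i}})\cap\CC^*$ cover $\CC^*$. No point lies in all three, because a leaf not through $x$ crosses at most one prong of $x$. They meet pairwise, because each stable prong is crossed by unstable leaves. Each is connected, because the two halves of $I_{x,i}$ are joined by stable leaves crossing the unstable prong between them.

So the distances to the $\Lambda_i$, rescaled to have sum $1$, define a map from $\CC^*$ to the boundary of a triangle, taking $\Lambda_i$ into the $i$th side. This map is essential. Otherwise it would lift to $\RR$, and the $\Lambda_i$ would map into three distinct lifted sides that meet pairwise, which is impossible.

Take a plane separating $0$ from $\infty$, tiled by a Farey tessellation. Lift each ideal vertex to $S^1$, and color it by the arc $I_{x,i}$ that contains the lift. The colors wind a nonzero number of times around a sufficiently large Farey polygon. By Sperner's argument, some triangle has all three colors. By \eqref{E:nested}, a triangle has three colors for at most one $x$.

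Now use the invariant measure on tiled planes, choosing the lift of each vertex uniformly from its finite preimage under $j$. Normalize so that the planes crossing a unit segment have measure $1$. By Crofton's formula the planes have area $2$ per unit volume, so there are $2/\pi$ triangles per unit volume. Modulo $\Pi$, the pairs consisting of a point $x$ and a tiled plane crossing its axis have measure $L$. We have just assigned distinct triangles to these pairs. Hence $L\leq2\vol(M)/\pi$.
\end{proof}

For $p\in\HH^3$, let $\nu_p$ be the lift to $S^1$ of the visual probability measure from $p$, distributed equally on the finite point preimages of $j$. For a Borel set $I\subset S^1$, the function $h(p)=\nu_p(I)$ is the harmonic extension of a function $w\colon\partial\HH^3\to[0,1]$. Its gradient is twice the mean of $w(\xi)\xi$ over the unit tangent sphere. For a given value of $h$, this is largest when $w$ is the indicator of a round cap. Thus
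\begin{equation}\label{E:gradient}
|\nabla h|\leq2h(1-h).
\end{equation}
By \eqref{E:nested}, the sets
\begin{equation}\label{E:U}
U_x=\{p\in\HH^3:\nu_p(I_{x,i})<\tfrac12\text{ for all }i\}
\end{equation}
are pairwise disjoint.

\section{On volumes of books of $I$--bundles}\label{s:books}

A \emph{book of $I$--bundles} is a union of \emph{pages}, which are $I$--bundles over surfaces of negative Euler characteristic, and \emph{bindings}, which are solid tori attached along the vertical boundary of the pages. The annuli in which a binding meets the boundary of the book are its \emph{wedges}. After merging pieces, we may assume that every binding has at least three wedges in the universal cover. For orbifolds we use the same terms for the quotients. The decomposition can be taken equivariant under a finite group \cite{BS,FS}.

\begin{proposition}\label{P:books}
Let $\MO$ be a closed hyperbolic $3$--orbifold with a connected essential $2$--suborbifold whose complementary components are books of $I$--bundles, not all of them $I$--bundles. Then $\vol(\MO)\geq v_3/4=0.2537\ldots$.
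\end{proposition}

We first fix notation. If one complementary component is an $I$--bundle, replace the suborbifold by the one--sided core of that bundle. Let $M=\HH^3/\Pi$ be a finite regular manifold cover of $\MO$ with group $G$, and let $S$ be the preimage of the suborbifold. Its components are the \emph{sheets}, and $G$ permutes them transitively. Finitely generated subgroups of $\pi_1(\MO)$ are separable \cite{Ag4}, so we may arrange the following.
\begin{enumerate}
\item[(a)] The sheets are two--sided and the pages are products.
\item[(b)] For each binding in $\HH^3$, every element of $\Pi$ preserving the axis of its stabilizer preserves the binding and each of its wedges.
\item[(c)] The boundary components of each book are colored by $\ZZ_3$ so that the two sides of each page have different colors and each binding meets all three colors.
\end{enumerate}
For (c), first arrange (a) and (b), and choose a proper coloring of the cycle of wedges of each binding that uses all three colors. The universal cover of a book is a tree of pages and bindings. So these colorings, taken up to permutation, fit together uniquely up to one global permutation. A further cover kills the resulting homomorphisms to $S_3$.

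On each sheet $\Sigma$, the wedges on its two sides determine nonempty multicurves $A$ and $B$. Neither has parallel components. We realize them as geodesics in a $G$--invariant hyperbolic metric on $S$. The middle surfaces of the pages cut the complement of the bindings into \emph{chambers} $\Sigma\times[0,1]$, one for each sheet. A chamber meets the bindings in annuli around $A\times1$ and $B\times0$, which we also call wedges.

Proposition \ref{P:books} follows from Lemmas \ref{L:fill} and \ref{L:nofill}.

\begin{lemma}\label{L:fill}
If $A\cup B$ fills each sheet, then $\vol(\MO)>0.3$.
\end{lemma}

\begin{proof}
Let $W_\Sigma$ be $\Sigma\times[0,1]$ with mirrored boundary and right--angled corners along $A\times1$ and $B\times0$. Take three copies of each book, with the colors shifted cyclically, and glue boundary components of equal color. This gives a threefold cover $\widehat M$ of $M$ in which each sheet has one lift of each color.

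Cut $\widehat M$ along the sheets of color $0$. Up to homeomorphism, this removes the open chambers of color $0$. A binding with exactly one wedge of color $0$ is now a collar of that wedge, and we delete it. Cut off every other binding along its frontier annuli. Then cut along the middle surfaces between colors $1$ and $2$. The pieces are solid tori with at least four longitudinal corners, and the chambers of colors $1$ and $2$. Every wedge of such a chamber carries one or two corner circles, since each binding meets all three colors. All these pieces are aspherical, by Davis's criterion.

Where a wedge carries two corners, removing a neighborhood of the annular face between them does not change $V$, and a Dehn filling replaces it by a single corner. So \eqref{E:cut} gives
\begin{equation}\label{E:twothirds}
3\,\vol(M)\geq2\sum_\Sigma V(W_\Sigma).
\end{equation}

Let $\lambda_m$, for $m\geq3$, be the volume of the Lambert cube with essential angles $\pi/4,\pi/4,\pi/m$. Schl\"afli's formula and Kellerhals's formula \cite{Kel} give $\lambda_m\geq\lambda_3=0.4506\ldots$. We claim that each $2m$--gon $R$ of $\Sigma-(A\cup B)$ with $m\geq3$ contributes $2m\lambda_m$ to a lower bound for $V(W_\Sigma)$.

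Pass to a manifold cover of $W_\Sigma$ in which the parities of the numbers of top and of bottom reflections are both defined. Sort the copies of $A\times[0,1]$ by the first parity, and the copies of $B\times[0,1]$ by the second. They form four closed embedded surfaces, which are two--sided after a further cover. Cut along these in turn. Each piece is a stack of copies of some $R\times[0,1]$, whose boundary is a brick wall with $2m\geq4$ columns, so it is aspherical. If $m\geq3$, the piece is hyperbolic, with each copy of $R\times[0,1]$ made of $2m$ of the above cubes arranged around its central axis. The claim follows from \eqref{E:cut}.

Since $\chi(\Sigma)<0$, some region has $m\geq3$. An element of $G$ that preserves a region and one of its sides preserves the two sides of the sheet. It therefore preserves the orientation of the sheet, and so is trivial. Thus the regions with $m\geq3$ have at least $|G|$ sides in all, and \eqref{E:twothirds} gives $\vol(\MO)\geq\frac23\lambda_3>0.3$.
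\end{proof}

In the remaining case we drill the link $K$ formed by the cores of the bindings.

\begin{lemma}\label{L:bookdrill}
We have $V(M-K)\leq(v_8/v_3)\vol(M)$.
\end{lemma}

\begin{proof}
We first show that $K$ is pronged, taking $X$ in the preimage of $S$. Condition (1) holds because $\HH^3-\widetilde K$ is a tree of simply connected pages and drilled bindings, glued along simply connected sets.

In $\HH^3$, foliate each page $P\times[0,1]$ by its horizontal levels. A binding is $D\times\RR$, where the sides of the polygon $D$ lie alternately in wedges and in pages. Choose an independent uniform point on each side of the second kind, and join the center of $D$ to these points. Foliate each remaining region of $D$ by arcs parallel to its wedge, matching the intervals at its two ends affinely. The product with $\RR$ completes a singular foliation of each book. Two bindings of a book are joined by a unique chain of pages and bindings. The height at which the leaf through the first core reaches the second binding is independent of the point chosen there. So almost surely no leaf contains two cores, and the singular leaves are disjoint stars. This is (2).

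Given two boundary planes of a book, take the shortest chain of pages and bindings between them. It contains a disk made of vertical rectangles and copies of $D$. Each leaf meets this disk in a connected set, and the leaf space of the disk is a finite tree. Lifting an arc of this tree gives a path between the two planes that meets each leaf at most once. The foliated disk has finitely many possible combinatorial types. Concatenate such paths through successive books, and push off the cores as in Lemma \ref{L:flow}. This gives (3).

It remains to find a sublink $K'$ with $M-K'$ hyperbolic of volume $V(M-K)$, since Proposition \ref{P:transfer} then applies. Put a JSJ torus $T$ of $M-K$ in minimal position with respect to $S$. Drilled books are atoroidal, so $T$ meets $S$ in essential curves. Thus $T$ does not lie in a ball of $M$, and so it bounds a solid torus $Z$. The sheets cut $Z$ along annuli into solid tori, whose frontiers are essential in the drilled books. Up to isotopy, each of these solid tori is vertical in a page or is fibered in a binding. By (a) and (b), the pair $(Z,Z\cap K)$ is the product of $S^1$ with a disk with marked points. Keep one component of $K$ in each maximal such $Z$, and keep all components outside them. The complement of this sublink $K'$ is homeomorphic to the JSJ piece outside these solid tori. It is hyperbolic because $M$ is, and all the other pieces are Seifert fibered.
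\end{proof}

\begin{lemma}\label{L:nofill}
If $A\cup B$ does not fill the sheets, then $\vol(\MO)\geq v_3/4$.
\end{lemma}

\begin{proof}
Let $M^+$ be the double cover of the complement of the bindings that orients the intervals of the chambers. It may be disconnected. The group $G$ acts on $M^+$, preserving this orientation. By Lemma \ref{L:bookdrill} it suffices to show that $V(M^+)\geq|G|v_8/2$.

Let $F\subset M^+$ be the union of the lifted middle surfaces. It is $G$--invariant and $\pi_1$--injective, and its components have negative Euler characteristic. It cuts $M^+$ into pieces $P\times[0,1]$. Each piece meets $\partial M^+$ in $\partial P\times[0,1]$ and in annuli around a multicurve of \emph{top} curves and a multicurve of \emph{bottom} curves. We modify $F$, keeping these properties, until in some piece a top curve and a bottom curve intersect essentially.

Suppose that there is no such intersection, and let $a$ be a top curve that is not parallel to a bottom curve. Then $a\times[0,1]$ joins $\partial M^+$ to a nonperipheral curve of $F$. Remove a neighborhood of the $G$--orbit of this annulus. This does not change $M^+$ up to homeomorphism. It cuts $P$ and $F$ along $a$, and it creates a new top curve in the piece below. Repeat with the new curve. The number of boundary components of $F$ grows while $\chi(F)$ stays fixed, so the process stops.

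We choose the first curve so that the process cannot stop at a parallel bottom curve. If it did, then in $\HH^3$ the first binding would have the same axis as a binding on the far side of the first sheet. By (b), only finitely many bindings have a given axis. Choose one whose book is extremal among theirs in the tree dual to $S$. Its wedges lie on distinct sheets, so one of them faces away from all the other bindings with that axis. Start with the lift of this wedge to $M^+$ that is a top curve. The process then stops at an essential intersection, in some piece $P\times[0,1]$.

Take the component of the union of the top and bottom curves that contains this intersection, and let $P'\subset P$ be the subsurface that it fills. Then $\partial P'\neq\emptyset$. Indeed, if no step was taken, this is the hypothesis. If a step was taken and $P$ is closed, then $P$ still has its original top curves, and these miss $P'$.

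Relative to its top and bottom curves and its vertical boundary, $P'\times[0,1]$ is acylindrical. So it is a component of the guts, and by Theorem \ref{T:AST} it contributes $v_8|\chi(P')|$ to a lower bound for $V(M^+)$. The quotient of $P'$ by its stabilizer in $G$ is an orientable $2$--orbifold with boundary. It carries an essential nonperipheral $1$--suborbifold, so it has positive genus or at least four cone points and boundary components in total. Hence its Euler characteristic is at most $-\frac12$. Summing over the $G$--orbit of $P'$ gives $V(M^+)\geq|G|v_8/2$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

The main remaining step is to find the smallest fibered orbifold.

\begin{proposition}\label{P:fibered}
If a closed hyperbolic $3$--orbifold $\MQ$ fibers over the circle and $\vol(\MQ)\leq\vol(\MF_{3,3})$, then $\MQ=\MF_{3,3}$.
\end{proposition}

Fix such a $\MQ$, so that $\vol(\MQ)<0.48662$. Let $M\to\MQ$ be a finite regular manifold cover with group $G$. Let $K\subset M$ be the link of singular orbits of the lifted suspension flow, and put $\MQ^\circ=(M-K)/G$. This orbifold is hyperbolic, since its monodromy is pseudo--Anosov. Proposition \ref{P:transfer} and Lemma \ref{L:flow} give
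\begin{equation}\label{E:drilled}
\vol(\MQ^\circ)<1.757.
\end{equation}
In particular $\MQ^\circ$ is not a manifold, by Theorem \ref{T:census}.

Let $\epsilon\colon\pi_1(\MQ^\circ)\to\{\pm1\}$ record the action on the orientation of the stable foliation of the fiber. A nontrivial torsion element rotates the fiber about a regular point of the foliation. It therefore has order $2$, and $\epsilon$ takes it to $-1$. So $\ker\epsilon$ defines a \emph{manifold} double cover $N$ of $\MQ^\circ$, with $\vol(N)<3.514<v_8$. By Theorem \ref{T:census}, $N$ has one cusp. Thus $K/G$ is a single closed orbit. Let $m\geq1$ be its cone order, and let $k\geq3$ be the number of prongs in $M$. Then $m$ divides $k$.

Suppose that $k=3$. The stabilizer in $\pi_1(\MQ)$ of a singular point either fixes its three stable prongs or permutes them cyclically. The next two lemmas treat these cases.

\begin{lemma}\label{L:fixed}
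If $k=3$, the stabilizer does not fix the prongs.
\end{lemma}

\begin{proof}
Suppose that it does, so that $m=1$. We work in the hyperbolic structure on $\MQ^\circ$. Place a lifted puncture $x$ at $\infty$, with the maximal horoball at height $1$. Its arcs $I_i=I_{x,i}$ are indexed by $\ZZ$. The cusp group is generated by a translation $\delta$ that preserves every $I_i$ and a translation that shifts the index by $3$.

The cusp torus of $\MQ^\circ$ has area at most $(\sqrt3/v_3)\vol(\MQ^\circ)<3$, by the horoball packing bound \cite{Mey}. Also $\delta\in\pi_1(N)$. By a theorem of Adams \cite{Ad2}, $|\delta|\geq2^{1/4}$ unless $N$ is the complement of the knot $4_1$ or $5_2$. It is neither, since it is fibered with six prongs at each puncture.

Let $w_i\colon\CC\to[0,1]$ be the boundary function of $p\mapsto\nu_p(I_i)$, and let $a_i$ be its integral over $\CC/\langle\delta\rangle$. Then $a_1+a_2+a_3<3$. Fix $i$, and consider the map
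$$H=(h_-,h_0,h_+)=\Bigl(\sum_{n<i}\nu_p(I_n),\ \nu_p(I_i),\ \sum_{n>i}\nu_p(I_n)\Bigr)$$
from $\HH^3/\langle\delta\rangle$ to the standard $2$--simplex. Let $\Delta$ be the open triangle in which all three coordinates are less than $\frac12$, and let $\Omega_i=H^{-1}(\Delta)$. The sets $\Omega_i$, for $i\in\ZZ$, are disjoint and lie in $U_x/\langle\delta\rangle$. Since the sets \eqref{E:U} are disjoint, $\Omega_1,\Omega_2,\Omega_3$ embed disjointly in $\MQ^\circ$. We estimate their volumes by the coarea formula.

Each $j(I_n)\cap\CC$ lies in a strip parallel to $\delta$, because $\delta$ acts cocompactly on the two halves of $I_n$. These sets are disjoint for nonconsecutive $n$. Take a tall and much wider rectangle in any vertical half--plane perpendicular to $\delta$, with its base very close to $\CC$. On one vertical side $h_-$ is nearly $1$, and on the other $h_+$ is nearly $1$. On the top $h_0$ is small, and on the base $\min(h_-,h_+)$ is small. So the image of the boundary winds once around any given point of $\Delta$. Hence the fiber of $H$ over that point meets every such half--plane. If a regular fiber lies below height $t$, its length is therefore at least $|\delta|/t$.

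Let $p$ have height $t$, and put $\xi=|\delta|/t$ and $s=h_0(p)$. The Poisson kernel at $p$, summed over $\langle\delta\rangle$, has maximum $f(\xi)/|\delta|^2$, where by Poisson summation
$$f(\xi)=\frac{\xi^2}{\pi}\sum_{n\in\ZZ}\frac1{(1+n^2\xi^2)^2}
=\frac\xi2\sum_{n\in\ZZ}\Bigl(1+\frac{2\pi|n|}{\xi}\Bigr)e^{-2\pi|n|/\xi}.$$
Thus $s\leq a_if(\xi)/\sqrt2$. The two expressions show that $f(\xi)/\xi^2$ decreases and $f(\xi)/\xi$ increases, and $f(1.3)/1.3<0.548$. If $\xi\leq1.3$, we get $\xi\geq2.58s/a_i$. If $\xi\geq1.3$ and $s<\frac12$, we get $\xi^2\geq1.3\cdot2.58s/a_i\geq(2.58s)^2/a_i$. So a regular fiber over a point of $\Delta$ with $h_0=s$ has length at least
$$2.58\,s\,\min(a_i^{-1},a_i^{-1/2})\ \geq\ 2.58\,s\left(\tfrac{27}{16}-\tfrac{729}{1024}a_i\right).$$
Here we used the common tangent line of the convex functions $a^{-1}$ and $a^{-1/2}$.

The gradients of $h_-,h_0,h_+$ form a triangle, of perimeter at most $\frac43$ by \eqref{E:gradient}. The Jacobian of $(h_-,h_0)$ is twice its area, so it is at most $8/(27\sqrt3)<0.1711$. The slice $h_0=s$ of $\Delta$ has length $s$ in the coordinate $h_-$. Therefore
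$$\vol(\MQ^\circ)\ \geq\ \frac{2.58}{0.1711}\int_0^{1/2}s^2\,ds\cdot\sum_{i=1}^3\left(\tfrac{27}{16}-\tfrac{729}{1024}a_i\right)\ >\ 1.83.$$
This contradicts \eqref{E:drilled}.
\end{proof}

\begin{lemma}\label{L:rotating}
If $k=3$, then $m=3$ and $\vol(N)<2.78$.
\end{lemma}

\begin{proof}
We now work in the hyperbolic structure on $\MQ$. Let $x$ be a singular point. By Lemma \ref{L:fixed}, its stabilizer permutes the three functions $h_i(p)=\nu_p(I_{x,i})$ cyclically. We claim that $h_i<0.334$ on the axis of the stabilizer. If $m=3$, then $h_i=\frac13$ there by symmetry.

If $m=1$, the stabilizer is generated by a loxodromic element of length $\ell$, and Lemma \ref{L:length} gives $\ell\leq2\vol(\MQ)/\pi<0.31$. Place the axis from $0$ to $\infty$. As a function of arclength along the axis, $h_i$ is the convolution of $\frac12\operatorname{sech}^2u$ with the mean of its boundary values on the circle $|z|=e^u$. This last function of $u$ is nonnegative, with period $3\ell$ and average $\frac13$. So its Fourier coefficients have modulus at most $\frac13$. With $c=\pi^2/3\ell>10.6$, we obtain
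$$\left|h_i-\tfrac13\right|\leq\frac23\sum_{n\geq1}\frac{nc}{\sinh nc}<0.0004,$$
which proves the claim.

By \eqref{E:gradient}, $\log(h_i/(1-h_i))$ is $2$--Lipschitz. So $U_x$ contains the tube about the axis of radius $\frac12\log(0.666/0.334)>0.345$. These tubes are disjoint. Thus the axes project to a geodesic link $\gamma\subset M$, homotopic to $K$, with tube radius at least $0.345$. Lemmas \ref{L:tube} and \ref{L:length} give
$$\vol(M-\gamma)\leq\left(2+e^{-0.69}\coth0.69\right)\vol(M)<2.84\,\vol(M).$$
So every double cover of $(M-\gamma)/G$ has volume less than $2.78$. If $m=3$, then $K$ consists of axes of rotation, so $K=\gamma$ and we are done.

Suppose that $m=1$. Let $J$ be the singular link of $\MQ$, all of which has order $2$. It misses $\gamma/G$, because an element fixing a point of $U_x$ fixes $x$. The character $\epsilon$ is nontrivial on every meridian of $J\cup K/G$. So this link is null--homologous mod $2$ in the underlying manifold of $\MQ$, and hence so is $J\cup\gamma/G$. Let $\widehat N$ be a double cover branched over the latter link. It is a hyperbolic cone--manifold whose only singular curve lies over $\gamma/G$ and has angle $4\pi$. So $\widehat N$ is locally CAT$(-1)$.

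The complement of the singular curve is a manifold that doubly covers $(M-\gamma)/G$, so it is one of the six manifolds of Theorem \ref{T:census}. The fibration of $\MQ$ gives a nonzero class in its first cohomology that vanishes on the meridian. Since the first Betti number is $1$, the meridian is the boundary of the once--punctured torus. Thus $\widehat N$ contains a nonseparating torus. This is impossible in a closed locally CAT$(-1)$ manifold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:fibered}]
If $k\geq4$, the second part of Proposition \ref{P:transfer} gives $\vol(N)<2.25$. If $k=3$, Lemma \ref{L:rotating} gives $\vol(N)<2.78$. In either case $N$ is one of the manifolds of Theorem \ref{T:census}. A fiber minimizes the Thurston norm, so the fiber of $N$ is a once--punctured torus. The deck involution of $N\to\MQ^\circ$ preserves each fiber, so it is the elliptic involution. Therefore $\MQ$ has fiber $S^2(2,2,2,m)$, with $m=k$. The monodromy of $N$ preserves the orientation of the stable foliation, so it has trace $t\geq3$.

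The bundle with the negative of this monodromy also doubly covers $\MQ^\circ$, so it too appears in Theorem \ref{T:census}. The two bundles have homology torsion of orders $t-2$ and $t+2$. Hence $t\leq4$, and $t=3$ if $m\geq4$. So $\MQ$ is $\MF_{4,3}$ or some $\MF_{3,m}$, and Lemma \ref{L:candidates} gives $\MQ=\MF_{3,3}$.
\end{proof}

\begin{thma}
Every orientable Haken hyperbolic $3$--orbifold has volume at least $\vol(\MH)=0.2433\ldots$, and $\MH$ is the only one of this volume.
\end{thma}

\begin{proof}
The orbifold $\MH$ is Haken, and Lemma \ref{L:candidates} gives its volume. Let $\MO$ be Haken with $\vol(\MO)\leq\vol(\MH)$, and let $\mathcal S$ be a connected essential suborbifold that is not a turnover. An orbifold with a nonrigid cusp has volume at least $v_8/12=0.3053\ldots$ \cite{Ad1}. So all cusps of $\MO$ are rigid, and $\mathcal S$ is closed.

Apply Theorem \ref{T:AST} to the preimage of $\mathcal S$ in a regular manifold cover. Suppose that the guts are nonempty. Each component of the quotient of $F'$ is an orientable hyperbolic $2$--orbifold that has a cusp or is a copy of $\mathcal S$. Its Euler characteristic is then at most $-\frac16$. As in \cite{FS}, this gives $\vol(\MO)\geq v_8/12$, a contradiction.

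So the guts are empty. A Seifert piece of the double that contained a cusp would give an invariant slope on that cusp, which a rigid cusp does not have. Hence $\MO$ is closed, and the components of the complement of $\mathcal S$ are books of $I$--bundles. By Proposition \ref{P:books}, they are all $I$--bundles. Thus $\MO$ or a double cover of $\MO$ fibers over the circle. By Proposition \ref{P:fibered}, $\MO$ is the quotient of $\MF_{3,3}$ by an orientation preserving isometric involution.

Such an involution preserves the axis of order $3$, and so acts on its complement. There it preserves the fibration class up to sign, and hence the character $\epsilon$. So it lifts to the figure--eight knot complement. The orientation preserving symmetry group of that manifold is $\ZZ_2\times\ZZ_2$, and it contains the elliptic involution. This leaves only one possibility, and $\MO=\MH$.
\end{proof}

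\begin{proof}[Proof of Corollary \ref{C:small}]
Futer and Shalen show that an essential turnover forces $\vol(\MO)\geq0.1491$, and $\vol(\MO)\geq0.1658$ if the singular set is a link. Together with Theorem \ref{T:main}, this shows that $\MO$ has no essential $2$--suborbifold. They also show that below volume $0.94$, an underlying space that is not of the stated form gives rise to an essential $2$--suborbifold. Both statements are summarized in \cite[Section 1]{FS}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad1} C. Adams, \emph{Limit volumes of hyperbolic three-orbifolds}, J. Differential Geom. 34 (1991).
\bibitem{Ad2} C. Adams, \emph{Waist size for cusps in hyperbolic 3-manifolds II}, arXiv:1703.01324.
\bibitem{Ag1} I. Agol, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, arXiv:math/9906182.
\bibitem{Ag2} I. Agol, \emph{Volume change under drilling}, Geom. Topol. 6 (2002).
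\bibitem{Ag3} I. Agol, \emph{The minimal volume orientable hyperbolic 2-cusped 3-manifolds}, Proc. Amer. Math. Soc. 138 (2010).
\bibitem{Ag4} I. Agol, \emph{The virtual Haken conjecture}, Doc. Math. 18 (2013).
\bibitem{AST} I. Agol, P. Storm and W. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N. Dunfield, J. Amer. Math. Soc. 20 (2007).
\bibitem{AMMRV} C. Atkinson, J. Mallepalle, J. Melby, S. Rafalski and J. Vaccaro, \emph{Guts and volume for hyperbolic 3-orbifolds with underlying space $S^3$}, arXiv:1703.04160.
\bibitem{AR} C. Atkinson and S. Rafalski, \emph{The smallest Haken hyperbolic polyhedra}, arXiv:1108.4621.
\bibitem{BMP} M. Boileau, S. Maillot and J. Porti, \emph{Three-dimensional orbifolds and their geometric structures}, Panoramas et Synth\`eses 15, 2003.
\bibitem{BS} F. Bonahon and L. Siebenmann, \emph{The characteristic toric splitting of irreducible compact 3-orbifolds}, Math. Ann. 278 (1987).
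\bibitem{Bow} B. Bowditch, \emph{The Cannon--Thurston map for punctured-surface groups}, Math. Z. 255 (2007).
\bibitem{CT} J. Cannon and W. Thurston, \emph{Group invariant Peano curves}, Geom. Topol. 11 (2007).
\bibitem{CS} M. Culler and P. Shalen, \emph{Paradoxical decompositions, 2-generator Kleinian groups, and volumes of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 5 (1992).
\bibitem{Dav} M. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983).
\bibitem{FS} D. Futer and P. Shalen, \emph{The underlying manifold of a low-volume hyperbolic 3-orbifold}, arXiv:2609.16212.
\bibitem{GMM} D. Gabai, R. Meyerhoff and P. Milley, \emph{Minimum volume cusped hyperbolic three-manifolds}, J. Amer. Math. Soc. 22 (2009).
\bibitem{GM} F. Gehring and G. Martin, \emph{Minimal co-volume hyperbolic lattices, I}, Ann. of Math. 170 (2009).
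\bibitem{GF} F. Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, with an appendix by D. Futer, Geom. Topol. 10 (2006).
\bibitem{Gue} F. Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, arXiv:1506.03387.
\bibitem{Kel} R. Kellerhals, \emph{On the volume of hyperbolic polyhedra}, Math. Ann. 285 (1989).
\bibitem{KL} B. Kleiner and J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008).
\bibitem{MM} T. Marshall and G. Martin, \emph{Minimal co-volume hyperbolic lattices, II}, Ann. of Math. 176 (2012).
\bibitem{MP} B. Martelli and C. Petronio, \emph{Dehn filling of the ``magic'' 3-manifold}, Comm. Anal. Geom. 14 (2006).
\bibitem{Mey} R. Meyerhoff, \emph{Sphere-packing and volume in hyperbolic 3-space}, Comment. Math. Helv. 61 (1986).
\bibitem{Mil} P. Milley, \emph{Minimum volume hyperbolic 3-manifolds}, J. Topol. 2 (2009).
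\bibitem{Miy} Y. Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary}, Topology 33 (1994).
\bibitem{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.
\bibitem{Via} G. Viaggi, \emph{Linear volume bounds for drilling and filling}, arXiv:2602.10676.
\end{thebibliography}

\end{document}
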